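\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\st}[1]{\medskip\par{\bf #1} \ }
\newcommand{\qed}{\qquad Q.E.D.\par\medskip}
\begin{document}
\title{Isospectral hyperbolic 3-manifolds with and without incompressible surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct pairs of isospectral closed hyperbolic 3-manifolds in which one
member is Haken and the other is not. More generally, let $G$ be a finite
2-group, and let $\cF$ be any family of subgroups of $G$ which is closed under
conjugation and under taking subgroups. We construct a closed hyperbolic
3-manifold $M$ with a free $G$-action such that $M/H$ is Haken exactly when
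$H\in\cF$. In particular every finite 2-group acts freely on a non-Haken
hyperbolic 3-manifold. A Heegaard surface of $M$ is built by tubing together
many copies of a square-tiled torus.
\\keywords. Haken manifold, Isospectral manifolds, Finite cover, Action on a tree.
\end{abstract}

\head{\S 1. Introduction.}

We work with compact oriented manifolds. Finite groups act on them freely and
preserve the orientation. A closed 3-manifold is {\it Haken} if it is
irreducible and contains an embedded closed orientable incompressible surface
of positive genus. Two closed Riemannian manifolds are {\it isospectral} if,
for every $p$, their Laplacians on $p$-forms have the same eigenvalues with
the same multiplicities.

Trees are simplicial, and groups act on them without inversions. An element or
a subgroup is {\it elliptic} if it fixes a vertex. When $\pi_1(X)$ acts on a
tree, a connected subset of $X$ is {\it elliptic} if the image of its
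fundamental group is. A group has {\it property FA} if it is elliptic in every
action on a tree. By Stallings' construction (see [Sh]) and the Poincar\'e
conjecture, the group of a closed 3-manifold has property FA if and only if
the manifold is irreducible and not Haken.

Vign\'eras [V] showed that the spectrum does not determine a closed hyperbolic
3-manifold, and Sunada [Su] found a general way to produce isospectral pairs.
One may still ask which topological properties the spectrum determines.

\st{Question 1.} Let $M_1$ and $M_2$ be isospectral closed hyperbolic
3-manifolds. If $M_2$ is Haken, must $M_1$ be Haken?

\st{Remark about Question 1.} The spectrum determines the first Betti number,
so the question concerns rational homology spheres only. It is the spectral
counterpart of the question whether being Haken is determined by the finite
quotients of the fundamental group, for which see [CWL]. We know of no earlier
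treatment of the spectral version.

\medskip
The answer is no.

\st{Theorem 1.} There are infinitely many pairs $M_1,M_2$ of isospectral
closed hyperbolic 3-manifolds such that $M_2$ is Haken and $M_1$ is not.

\medskip
This follows from Sunada's theorem and the next result. If $M/H$ is Haken,
then so is $M/H'$ for every subgroup $H'$ of a conjugate of $H$. For 2-groups
there is no other restriction.

\st{Theorem 2.} Let $G$ be a finite 2-group, and let $\cF$ be a possibly empty
family of subgroups of $G$, closed under conjugation and under taking
subgroups. There are infinitely many closed hyperbolic 3-manifolds $M$ with a
free isometric $G$-action such that, for every subgroup $H$ of $G$, the
manifold $M/H$ is Haken if and only if $H\in\cF$.

\st{Comments.}

(1) \ Cooper and Long [CL] proved that every finite group acts freely on a
hyperbolic rational homology sphere. This excludes non-separating surfaces.
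For 2-groups, the case $\cF=\emptyset$ of Theorem 2 excludes all
incompressible surfaces. Our proof passes repeatedly to subgroups of index
two, and we do not know whether Theorem 2 holds for all finite groups.

(2) \ Agol [A] constructed non-Haken manifolds of large Heegaard genus, and Li
[Li] constructed non-Haken manifolds of any Heegaard genus $g\geq2$ and large
distance. Both perform high powers of Dehn twists along level curves, and use
Hatcher's theorem [Ha] to move incompressible surfaces off those curves. We
take this strategy from them. Their curves come from paths of pants
decompositions of a punctured sphere, lifted in [Li] to a double branched
cover. We need curves invariant under a given 2-group, and we need certain
prescribed quotients to stay Haken, so our curves are different.

(3) \ McReynolds and Reid [MR] constructed non-isometric hyperbolic
3-manifolds with the same spectra of immersed totally geodesic surfaces.
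Theorem 1 shows that a Sunada pair can differ completely in its embedded
incompressible surfaces.

\st{Outline of the proof and organization of the paper.} In Section 2 we build,
by tubing, a surface $F$ with a $G$-action and two invariant multicurves
$a,b$. For $H\notin\cF$, the images of $a$ and $b$ in $F/H$ cross in every
combinatorially possible way, and we call such a pair saturated. In Section 3
we take $F$ as a Heegaard surface and prove both theorems from two
propositions. The first says that if a surface carries a saturated pair and
all pieces cut out by $a$ and by $b$ are elliptic, then the surface is
elliptic. The second provides invariant twisting curves which force those
pieces to be elliptic. They are proved in Sections 4 and 5.

\head{\S 2. Construction of the surface $F$ and the multicurves $a,b$.}

Let $G$ be a finite group. A {\it $G$-surface} $Y$ is the boundary of a
handlebody $V$ with a free $G$-action, with an invariant family of disjoint
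discs removed. It has {\it signature} $(g,k)$ if $Y/G$ has genus $g$ and $k$
boundary components. A {\it multicurve} is a finite union of disjoint simple
closed curves in the interior of a surface. It is a {\it $G$-multicurve} if
$G$ permutes its components freely. A $G$-multicurve on $Y$ is {\it meridional}
if, for some choice of $V$, it bounds an invariant family of disjoint discs in
$V$. The surfaces obtained by cutting along a multicurve are its {\it pages}.
Cutting $V$ along the discs shows that a page of a meridional $G$-multicurve
is a $G_0$-surface, where $G_0$ is the stabilizer of the page.

A {\it grid} on a connected surface $Y$ is a pair $(a,b)$ of transverse
multicurves with the following two properties.

(i) \ $a$ has exactly two pages $P_1,P_2$, and each curve of $a$ has one of
them on each side. The same holds for $b$, with pages $P_3,P_4$.

(ii) \ Each component of $Y-(a\cup b)$ is an open disc or a half-open collar
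of a component of $\partial Y$.

We do not require minimal position. By (ii), the graph $a\cup b$ is connected
and its fundamental group maps onto $\pi_1(Y)$. We call its vertices {\it
crossings}, its edges {\it segments}, and its complementary regions {\it
faces}. A {\it cell} is a curve of $a$, a curve of $b$, or a face. Curves of
$a$ have {\it type} 12, curves of $b$ have type 34, and a face in
$P_i\cap P_j$ has type $ij$.

A segment is incident to three cells, namely its curve and the faces on its
two sides. These have types $ij,ik,jk$ for some $i,j,k$, and we say that the
segment has type $ijk$. A crossing is incident to one segment of each of the
four types, and to one cell of each of the six types. A {\it sextuple} is a
choice of one cell of each type. The grid is {\it saturated} if every sextuple
occurs at some crossing.

A {\it $G$-grid} is a grid on a $G$-surface in which $a$ and $b$ are
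meridional $G$-multicurves, possibly for different handlebodies. The group $G$
permutes its cells freely. It may exchange $P_1$ with $P_2$, or $P_3$ with
$P_4$.

\st{Lemma 2.1.} Let $a$ be a meridional $G$-multicurve on a $G$-surface $Y$ of
signature $(g,k)$ with $g\geq2$. Suppose that $a$ satisfies (i) and that $a/G$
is a single essential non-peripheral curve. Then there is an equivariant
homeomorphism $\varphi$ of $Y$ such that $(a,\varphi(a))$ is a $G$-grid.

\st{Proof.} Take a pseudo-Anosov mapping class of $Y/G$. There are only
finitely many homomorphisms $\pi_1(Y/G)\to G$, so some power preserves the one
which defines $Y$, and lifts equivariantly. After taking a further power and
making an isotopy, $a/G$ and its image fill $Y/G$. Discs and boundary collars
lift homeomorphically to $Y$, which gives (ii).\qed

Now let $T=\R^2/(4\Z)^2$. Draw on $T$ the four vertical circles $x\in\Z$,
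which play the role of $a$, and the four horizontal circles $y\in\Z$, which
play the role of $b$. Colour the four vertical strips alternately 1 and 2, and
the four horizontal strips alternately 3 and 4. Crossings, segments, cells and
types on $T$ are defined as above. There are 24 cells: 8 circles and 16
squares. We {\it mark} the eight segments
$$\{i+1\}\times[i,i+1],\qquad [i+2,i+3]\times\{i\},\qquad i\in\Z/4.$$

\st{Lemma 2.2.} (1) Each cell of $T$ is incident to exactly one marked
segment. There are two marked segments of each type.

(2) Let $z$ be an endpoint of a marked segment $\sigma$. The three cells at
$z$ which are not incident to $\sigma$ are incident to three different marked
segments.

\st{Proof.} Each circle contains one marked segment. A square with lower left
corner $(x,y)$ is adjacent to a vertical marked segment if $x-y\equiv0,1$, and
to a horizontal one if $x-y\equiv2,3\pmod4$. The types alternate with $i$.
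This proves (1).

The endpoints of the vertical marked segments are the crossings with
$x-y\equiv0,1$, and those of the horizontal ones are the crossings with
$x-y\equiv2,3$. So $\sigma$ is the only marked segment ending at $z$. A
segment incident to two of the cells at $z$ ends at $z$. This proves (2).\qed

We now describe the {\it tubing} of a $G$-grid on $Y$. For each marked segment
$\sigma$ of $T$, choose a segment $\sigma'$ of $Y$ of the same type. Remove
small discs centred on $\sigma$ and $\sigma'$, and join the two holes by a
tube, respecting orientations. Connect the loose ends of $\sigma$ to those of
$\sigma'$ by two straight arcs along the tube, in such a way that the colours
match. Do this equivariantly: use the $|G|$ tori $G\times T$ and all
translates of the eight tubes. We take all the removed discs disjoint, and
away from the tubes of any earlier tubing.

\st{Lemma 2.3.} Tubing turns a $G$-grid on a surface of signature $(g,k)$ into
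a $G$-grid on a surface of signature $(g+8,k)$. Each new cell comes from
exactly one old cell, so that the two sets of cells are identified. A triple
of cells which occurred at a segment, or a sextuple which occurred at a
crossing, still does so. Each page keeps its number of boundary components,
and its genus increases.

If the tube at one marked segment is left out, together with its translates,
the result is again a $G$-grid. The three cells at that segment and their
translates are then additional cells.

\st{Proof.} A tube joins the circle through $\sigma$ to the curve through
$\sigma'$ by a band sum. It joins each square next to $\sigma$ to a face of
$Y$ by a boundary connected sum. By Lemma 2.2(1), each cell of each torus is
joined exactly once to a cell of $Y$. This identifies the cells and proves
(ii). Each strip is joined to the page of its colour, which proves (i). Each
torus adds 16 crossings, 32 segments and no faces, so the Euler characteristic
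of $Y/G$ drops by 16. For each torus, a page acquires two annuli, four bands
and two tubes. Hence its Euler characteristic drops, while its boundary
components still correspond to the same curves.

The new surface is a $G$-surface, since we can attach solid tori to $V$ by
1-handles. Choose $V$ so that $a$ bounds discs, and the solid tori so that the
vertical circles bound discs. Joining these discs by rectangles in the
1-handles shows that the new $a$ is meridional. For $b$ use the horizontal
circles instead.

If one tube is left out, its three cells are unchanged. Every strip still
meets another marked segment, so the same arguments apply.\qed

\st{Lemma 2.4.} Any sextuple $(e_{ij})$ of a $G$-grid can be made to occur at
a crossing by tubing twice.

\st{Proof.} Every cell meets a crossing. So a cell of type $ij$ is incident to
segments of both types which contain $ij$.

In the first tubing, let $z$ be an endpoint of a marked segment of type 124,
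and join this marked segment to a segment on $e_{12}$. By Lemma 2.2(2) we can
use three other marked segments to join the cells of types $13,23,34$ at $z$
to $e_{13},e_{23},e_{34}$. The remaining four tubes are arbitrary. There is
now a segment with cells $e_{12},e_{13},e_{23}$.

In the second tubing, join a marked segment of type 123 to that segment. At
one of its endpoints, join the other three cells to $e_{14},e_{24},e_{34}$ in
the same way.\qed

Now let $G$ and $\cF$ be as in Theorem 2. Let $S$ be the disjoint union of the
$G$-sets $G/H$, $H\in\cF$, and let $s_H\in G/H$ be the trivial coset. A
subgroup of $G$ fixes a point of $S$ if and only if it belongs to $\cF$. Some
cells will receive labels in $S$.

Take the boundary connected sum of two handlebodies of positive genus, and a
homomorphism from its fundamental group to $G$ which is onto on each summand.
Let $F_0$ be the boundary of the corresponding $G$-cover. Let $a$ be the
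preimage of the boundary of the separating disc, and complete it to a $G$-grid
by Lemma 2.1. Each of the four pages is $G$-invariant. The cells of $F_0$ have
no labels. In the four steps below, every tube which is not specified goes to
a segment of $F_0$.

\medskip
{\it Step 1.} For each $H\in\cF$, tube once, leaving out the tube at a marked
segment $\sigma_H$ of type 123. For $\gamma\in G$, give the label
$\gamma s_H$ to the three additional cells at $\gamma\sigma_H$.

No other cells will be added. Only cells of types $12,13,23$ have labels. In
$T$, a cell of type $ij$ is incident to two segments of each type containing
$ij$, and two cells have at most one segment in common. Hence:

$(*)$ \ Every cell of type $ij$ is incident to a segment of each type
containing $ij$ whose other two cells have no labels.

\medskip
{\it Step 2.} For each $H\in\cF$, tube once with one tube going to $\sigma_H$.
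Call this tube $\tau_H$.

\medskip
{\it Step 3.} Call a sextuple {\it admissible} if no element of $S$ occurs
exactly twice among the labels of $e_{12},e_{13},e_{23}$. Apply the proof of
Lemma 2.4 to each admissible sextuple. Whenever that proof asks for a segment
incident to one given cell, choose it as in $(*)$.

\medskip
{\it Step 4.} Tube as many more times as we wish.

\medskip
Let $F$ be the resulting closed surface and $(a,b)$ its $G$-grid. We call
$F_0$ and the tori the {\it pieces} of $F$. Let $V$ be the handlebody bounded
by $F$ which is made of the original handlebody for $F_0$, a solid torus for
each other piece, and a 1-handle for each tube.

A cell of a piece inherits the label of the cell of $F$ to which it is joined.
By our choices, the labelled cells of each torus are among the three cells at
one segment, and no label occurs on exactly two of them. Thus:

$(**)$ \ In each torus, the set of cells with a given label is empty, or is a
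single cell, or consists of the three cells at one segment.

\st{Lemma 2.5.} (1) Each page $P_i$ of $F$ is a $G$-surface. In its signature
$(g_i,k_i)$, the number $k_i$ does not depend on Step 4, and Step 4 makes all
$g_i$ as large as we wish.

(2) If $H\notin\cF$, the image of $(a,b)$ in $F/H$ is a saturated grid.

\st{Proof.} (1) follows from Lemma 2.3. For (2), note that $H$ preserves the
pages and permutes the cells freely. So the image is a grid whose cells are
the $H$-orbits of cells of $F$. By Step 3 it is enough to make a given
sextuple admissible by moving its cells within their $H$-orbits.

If $e_{12},e_{13},e_{23}$ all have labels, and these lie in one $H$-orbit of
$S$, make the three labels equal. If exactly two labels lie in one $H$-orbit,
make them different. This is possible because $H$ fixes no point of $S$. In
all other cases the sextuple is already admissible.\qed

\head{\S 3. Proof of Theorems 1 and 2 by assuming that saturated grids are
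rigid and that tests exist.}

A pair $(a,b)$ of multicurves on a connected surface $Y$ is {\it rigid} if
$\pi_1(Y)$ is elliptic in every action in which all pages of $a$ and all pages
of $b$ are elliptic.

Let ${\bf c}=(c_1,\ldots,c_r)$ be a sequence of multicurves on $Y$, and let
$D_j$ be the product of the right-handed Dehn twists along the components of
$c_j$. For $n\in\Z$, the {\it $n$-twisted curves} of ${\bf c}$ are the
components of
$$D_1^n\circ\cdots\circ D_{j-1}^n(c_j),\qquad j=1,\ldots,r.$$
We call ${\bf c}$ a {\it test} on $Y$ if, for every $n$, the group $\pi_1(Y)$
is elliptic in every action in which the $n$-twisted curves and the components
of $\partial Y$ are elliptic. A {\it $G$-test} is a test consisting of
$G$-multicurves. Twists along a $G$-multicurve are always chosen
equivariantly.

\st{Proposition 3.1.} A saturated grid is rigid.

\st{Proposition 3.2.} For each finite 2-group $G$ and each $k\geq0$ there is a
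number $g_0$ such that every $G$-surface of signature $(g,k)$ with $g\geq g_0$
has a $G$-test.

\medskip
We first prove three lemmas which do not depend on these propositions.

\st{Lemma 3.3.} Let $a,b$ be multicurves on $Y$. Let ${\bf c}'$ be a sequence
of multicurves in $Y-a$ which restricts to a test on each page of $a$, and let
${\bf c}''$ be such a sequence for $b$. Put
${\bf c}=(a,{\bf c}',b,{\bf c}'')$. Fix $n$, and let $h$ be the composition,
in order, of the $n$-th powers of the twists along the terms of
$(a,{\bf c}')$.

If the components of $\partial Y$ and the $n$-twisted curves of ${\bf c}$ are
elliptic in an action $\rho$, then all pages of $a$ and of $b$ are elliptic in
the action $\rho\circ h_*$. In particular, if $(a,b)$ is rigid then ${\bf c}$
is a test.

\st{Proof.} The $n$-twisted curves of $(a,{\bf c}')$ are the curves of $a$ and
the $n$-twisted curves of ${\bf c}'$. So the pages of $a$ are elliptic for
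$\rho$. Since $h$ preserves each of them, they are elliptic for
$\rho\circ h_*$. The other $n$-twisted curves of ${\bf c}$ are the images
under $h$ of the curves of $b$ and of the $n$-twisted curves of ${\bf c}''$.
So the pages of $b$ are elliptic for $\rho\circ h_*$. Finally, $\rho$ and
$\rho\circ h_*$ have the same global fixed points.\qed

We use Hatcher's theorem in the following form, which is what the proof in
[Ha] establishes and is also the form used in [A]. Let $N$ be an irreducible
3-manifold whose boundary is a union of tori. Then there are finitely many
subspaces of $H_1(\partial N;\R)$, on each of which the intersection form
vanishes, with this property: the boundary of any orientable incompressible,
$\partial$-incompressible surface in $N$ can be oriented, coherently on each
torus, so that its class lies in one of the subspaces.

\st{Lemma 3.4.} Let $N$ be a connected 3-manifold whose boundary consists of
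$m$ tori. Let $\mu_i,\lambda_i$ be a homology basis of the $i$-th torus, with
$\mu_i\cdot\lambda_i=1$ in the boundary orientation. Let $N(n)$ be the Dehn
filling along the slopes $\mu_i+n\lambda_i$. For all but finitely many $n$,
either $\pi_1(N(n))$ has property FA, or it acts on a tree without a global
fixed point so that all cores of the filling are elliptic.

\st{Proof.} Suppose first that $N$ is irreducible, and call $n$ bad if the
conclusion fails. If $n$ is bad, then $N(n)$ contains a sphere which bounds no
ball, or a closed connected orientable incompressible surface of positive
genus. Among all such surfaces choose one, $\Sigma$, which meets the cores in
the fewest points. It does meet them, for otherwise its dual tree gives the
required action.

The surface $\Sigma\cap N$ is incompressible. Indeed, the boundary of a
compressing disc would bound a disc in $\Sigma$, and surgery would give a
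surface of the same kind with fewer points on the cores. It is also
$\partial$-incompressible. Otherwise it would be a boundary-parallel annulus,
and $\Sigma$ would bound a ball. Hence one of Hatcher's subspaces contains a
class $\sum_i x_i(\mu_i+n\lambda_i)$ with $0\neq x\in\R^m$.

Suppose that two bad values $n\neq n'$ give vectors $x,x'$ for the same
subspace. Then
$$0=\Big(\sum_i x_i(\mu_i+n\lambda_i)\Big)\cdot
\Big(\sum_i x'_i(\mu_i+n'\lambda_i)\Big)=(n'-n)\sum_i x_ix'_i,$$
so $x$ and $x'$ are orthogonal. Each subspace therefore accounts for at most
$m$ bad values.

In general let $N=N_1\#\cdots\#N_l$ be the prime decomposition. Then
$\pi_1(N(n))$ is the free product of the groups $\pi_1(N_j(n))$, and each core
lies in a factor. If two factors are non-trivial, use the tree of the free
product. Otherwise $\pi_1(N(n))=\pi_1(N_j(n))$ for some $j$, and the cores in
the other summands are null-homotopic. If $N_j$ is closed there is nothing to
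prove. If not, it is irreducible and the first case applies.\qed

Let $\Lambda=S_8*_{S_7}(S_7\times\Z/2)$, where $S_r$ is the symmetric group.
Its Bass--Serre tree has a vertex $o$ with stabilizer $S_8$, whose neighbours
$v_1,\ldots,v_8$ are permuted by $S_8$ in the usual way. Each $v_u$ has
exactly two neighbours, and some element of its stabilizer exchanges them.
Every vertex stabilizer has order dividing $8!$. We return to the surface
$F=\partial V$ of Section 2.

\st{Lemma 3.5.} If $H\in\cF$, there is a homomorphism
$\theta:\pi_1(V/H)\to\Lambda$ such that each $P_i/H$ is elliptic, but the
image of $\theta$ is not.

\st{Proof.} By the {\it sheets} of a piece of $F$ we mean the four pages of
$F_0$, or the eight strips of a torus. A cell of type $ij$ in a piece
determines a sheet of colour $i$ and a sheet of colour $j$. We give each sheet
a number in $\{1,\ldots,8\}$, so that the two sheets at a cell have the same
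number if and only if the cell has label $s_H$.

On $F_0$ the number of a sheet is its colour. On a torus, by $(**)$, the cells
with label $s_H$ determine zero, two or three sheets, and no other cell has
both its sheets among these. Give these sheets a common number, and give all
other sheets further distinct numbers. Since $H$ fixes $s_H$ and permutes the
tori freely, the numbering can be made $H$-invariant.

Let a tube $\tau$ run from a segment $\sigma$ of one piece to a segment
$\sigma'$ of another. Corresponding cells at $\sigma$ and $\sigma'$ have the
same labels. So the three numbers at $\sigma$ satisfy the same equalities as
the three numbers at $\sigma'$. Hence there is $\kappa(\tau)\in S_8$ such that
$$\kappa(\tau)\,v_{u'}=v_u\eqno(3.1)$$
whenever $u,u'$ are the numbers of sheets of the same colour at
$\sigma,\sigma'$. Make these choices $H$-invariantly, and use
$\kappa(\tau)^{-1}$ for the opposite direction.

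We change the choice on the $H$-orbit of $\tau_H$, directed away from
$\sigma_H$. The three sheets at $\sigma_H$ have a common number $u$. Multiply
$\kappa(\tau_H)$ on the left by an element of $\Lambda$ which fixes $v_u$ and
exchanges its two neighbours. Then (3.1) still holds.

For a path $\gamma$ in $V$, let $\theta(\gamma)$ be the product, in order, of
the elements $\kappa(\tau)$ for the 1-handles which it traverses. This defines
a homomorphism on $\pi_1(V/H)$, with base point at a crossing of $F_0$. A loop
in $P_i/H$ lifts to a path in $P_i$ with both ends in $F_0$. By (3.1), its
image fixes $v_i$. So $P_i/H$ is elliptic.

The pages were connected after Step 1. For $i=1,2$ we can therefore choose a
path $\gamma_i$ in $P_i$ which uses only tubes of Step 1, and runs from the
base point to a fixed point of $\sigma_H$. Then $\theta(\gamma_i)\in S_8$ and
$\theta(\gamma_i)v_u=v_i$. So $\alpha=\theta(\gamma_2\gamma_1^{-1})$ sends
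$v_1$ to $v_2$.

Let $\beta$ be the image of a loop which follows $\gamma_1$, passes through
$\tau_H$, and returns to $F_0$ through another tube of the torus at the far
end of $\tau_H$. Then $\beta=\theta(\gamma_1)\kappa(\tau_H)\kappa'$ with
$\kappa'\in S_8$. So $\beta o$ is the neighbour of $v_1$ other than $o$. If
$\beta$ is elliptic, it fixes the midpoint $v_1$ of $[o,\beta o]$ and
exchanges the two edges there. Then $v_1$ is its only fixed point. Hence
$\alpha$ and $\beta$ have no common fixed point.\qed

\st{Proof of Theorem 2.} Replace $G$ by $G\times(\Z/2)^d$ with $d\geq3$, and
keep $\cF$. It is enough to treat this larger group. Now $G\notin\cF$, and $G$
cannot be generated by two elements.

Construct $F=\partial V$ as in Section 2. By Lemma 2.5(1) and Proposition 3.2,
we may assume that each of its four pages has a $G$-test. Combine these tests
into a sequence ${\bf c}=(a,{\bf c}',b,{\bf c}'')=(c_1,\ldots,c_r)$ of
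$G$-multicurves, as in Lemma 3.3. Write the double of $V$ as
$V\cup(F\times[0,r+1])\cup V'$, and let $N$ be the exterior in it of the link
$\bigcup_j c_j\times\{j\}$. On each boundary torus let $\mu$ be the meridian
and $\lambda$ the longitude in the level surface, with $\mu\cdot\lambda=1$.
Since $G$ permutes these tori freely, it acts freely on $M=N(n)$, and
$M/H=(N/H)(n)$. Choose a multiple $n$ of $8!$ for which Lemma 3.4 applies to
every $N/H$.

The filling amounts to cutting along the levels $F\times\{j\}$ and regluing by
$D_j^{\epsilon n}$ [Lk]. The sign $\epsilon$ is the same for all curves. So
$F\times[0,r+1]$ remains a product, and $F=F\times\{0\}$ is a Heegaard surface
of $M$. The cores are freely homotopic to the $\epsilon n$-twisted curves of
${\bf c}$ on $F$.

\medskip
{\it Case 1: $H\notin\cF$.} Suppose that $\pi_1(M/H)$ does not have property
FA. By Lemma 3.4, it acts without a global fixed point and with elliptic
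cores. The induced action $\rho$ of $\pi_1(F/H)$ has no global fixed point
either, since $F/H$ is a Heegaard surface of $M/H$.

Apply Lemma 3.3 to the restriction of $\rho$ to $\pi_1(F)$. The homeomorphism
$h$ is equivariant, so it descends to $F/H$. The four pages $P_i$ are elliptic
for $\rho\circ h_*$. A group with an elliptic subgroup of finite index has a
bounded orbit, and so is elliptic. Hence the four pages $P_i/H$ are elliptic
too. By Lemma 2.5(2) and Proposition 3.1 there is a global fixed point, a
contradiction. Thus $M/H$ is irreducible and not Haken.

In particular this holds for $M/G$. By the geometrization theorem [MT], $M/G$
is hyperbolic, or is Seifert fibered over the sphere with at most three
exceptional fibers. In the second case its fundamental group is generated by
two elements. This is impossible, since it maps onto $G$. So $M/G$ and $M$ are
hyperbolic, and $G$ acts by isometries.

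\medskip
{\it Case 2: $H\in\cF$.} Folding the double onto $V$ gives a surjection
$\pi_1(N/H)\to\pi_1(V/H)$ which kills each $\mu$. Compose it with the
homomorphism $\theta$ of Lemma 3.5. Every curve of ${\bf c}$ is isotopic into
a page, so the image of each $\lambda$ is elliptic and has order dividing
$8!$. Therefore the filling slopes are killed, and $\pi_1(M/H)$ maps onto the
image of $\theta$. So it does not have property FA. Since $M/H$ is hyperbolic,
it is irreducible, and hence Haken.

\medskip
Finally, $M$ has at least $2^d$ isometries, and $d$ is arbitrary. So we obtain
infinitely many manifolds.\qed

\st{Proof of Theorem 1.} Sunada's theorem [Su] says the following. Let a finite
group $G$ act freely by isometries on a closed Riemannian manifold $M$, and
let $H_1,H_2$ be subgroups which meet each conjugacy class in the same number
of elements. Then $M/H_1$ and $M/H_2$ are isospectral.

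We use a standard example of such a triple. Let $G$ be the group of order 32
consisting of the invertible affine maps of $\Z/8$, and put
$$H_1=\{x,\ 3x,\ 5x,\ 7x\},\qquad H_2=\{x,\ 3x+4,\ 5x+4,\ 7x\}.$$
Translations by 2 and by 1 conjugate $3x$ and $5x$ to $3x+4$ and $5x+4$
respectively. So Sunada's condition holds. The two subgroups are not
conjugate, since $H_1$ fixes a point of $\Z/8$ and $H_2$ does not.

Let $\cF$ consist of the subgroups of the conjugates of $H_2$. Then
$H_1\notin\cF$, because $H_1$ and $H_2$ have the same order. Take $M$ from
Theorem 2 and put $M_i=M/H_i$. A closed manifold has finitely many covers of
degree four, so infinitely many pairs arise.\qed

\head{\S 4. Saturated grids are rigid.}

We list the elementary facts on trees which we need; see [Se, I.6] for (1) and
(2). Edges have length one.

\st{Lemma 4.1.} (1) Finitely many closed connected subsets of a tree which
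meet pairwise have a common point.

(2) If $x$, $y$ and $xy$ are elliptic, then $x$ and $y$ have a common fixed
point.

(3) Let $p_1,\ldots,p_4$ be points of a tree, and put $d_{ij}=d(p_i,p_j)$. The
largest of the three sums
$$d_{12}+d_{34},\qquad d_{13}+d_{24},\qquad d_{14}+d_{23}$$
is attained at least twice. If the last two sums are the largest, then the
four geodesics $[p_i,p_j]$ with $i\in\{1,2\}$, $j\in\{3,4\}$ have a common
point.

\st{Proof of Proposition 3.1.} Let $(a,b)$ be a saturated grid on $Y$, and let
$\pi_1(Y)$ act on a tree so that the four pages are elliptic. Lift the grid to
the universal cover of $Y$. The stabilizer of each lifted page is elliptic. So
we can assign to the lifted pages vertices of the tree, equivariantly.

A lift of a cell $e$ of type $ij$ determines a lift of $P_i$ and a lift of
$P_j$, and hence two vertices. Their distance depends only on $e$; call it
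$w(e)$. A lifted crossing with sextuple $(e_{ij})$ determines four vertices
$p_1,\ldots,p_4$ with $d(p_i,p_j)=w(e_{ij})$.

Since the grid is saturated, the six cells can be varied independently. So the
three sums in Lemma 4.1(3) range independently over three finite sets. Let $L$
be the largest number in these sets, and choose a set containing $L$. If both
other sets contained numbers less than $L$, Lemma 4.1(3) would fail. So one of
the sets equals $\{L\}$. Repeating the argument with this set shows that a
second set equals $\{L\}$.

The rest of the proof is symmetric in the four colours. So we may assume that
$$w(e_{13})+w(e_{24})=w(e_{14})+w(e_{23})=L\geq w(e_{12})+w(e_{34})$$
for every sextuple. By independence, $w$ is constant on each of the types
$13,14,23,24$. We call these the constant types.

Choose a lifted crossing at which $w(e_{12})$ and $w(e_{34})$ are both as
large as possible. By Lemma 4.1(3), its four geodesics of constant type have a
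common point. Let $r_i$ be the distance from this point to $p_i$. Then, for
every cell $e$ of type $ij$,
$$w(e)\leq r_i+r_j,\quad\hbox{with equality if $ij$ is a constant type.}
\eqno(4.1)$$

Now let $z$ be any lifted crossing, with vertices $p_1,\ldots,p_4$. Let $B_i$
be the closed ball of radius $r_i$ about $p_i$. By (4.1) these balls meet
pairwise, so they have a common point $x(z)$. Moreover $B_i\cap B_j$ is a
single point whenever $ij$ is a constant type. Thus $x(z)$ is unique, and it
is determined by $p_i$ and $p_j$ for any one constant type $ij$.

Suppose that $z$ and $z'$ are the ends of a lifted segment. They share three
of their four lifted pages, and any three colours contain a constant type.
Hence $x(z)=x(z')$. The preimage of $a\cup b$ in the universal cover is
connected, so $x(z)$ is the same point for all $z$. By equivariance this point
is fixed by $\pi_1(Y)$. As there are no inversions, a vertex is fixed too.\qed

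\head{\S 5. $G$-surfaces of large genus have $G$-tests.}

We prove Proposition 3.2 by induction on the order of $G$. The first lemma
treats the trivial group. It plays the part of the pants paths in [A] and
[Li].

\st{Lemma 5.1.} Every connected surface $Y$ has a test.

\st{Proof.} We use induction on the genus, and for planar surfaces on the
number $k$ of boundary components. If $Y$ is planar and $k\leq3$, the empty
sequence is a test by Lemma 4.1(2). Otherwise, by Lemma 3.3, it is enough to
find a rigid pair of curves whose pages come earlier in the induction. There
are two cases.

\medskip
1. \ $Y$ is planar and $k\geq4$. Choose the usual boundary generators
$z_1,\ldots,z_k$ with $z_1\cdots z_k=1$. Let $a$ and $b$ be simple curves
representing $z_1z_2$ and $z_2z_3$, and put $C=\langle z_4,\ldots,z_k\rangle$.
The four pages have the groups
$$\langle z_1,z_2\rangle,\quad\langle z_3,C\rangle,\quad
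\langle z_2,z_3\rangle,\quad\langle z_1,C\rangle.$$
Suppose that they are elliptic. If $\Fix(z_1)$ and $\Fix(z_3)$ are disjoint,
then $z_2$ and $C$ fix the shortest path between them. The end of this path in
$\Fix(z_3)$ is then fixed by $z_2,\ldots,z_k$, and hence by $z_1$, a
contradiction. So $\Fix(z_1)$, $\Fix(z_3)$ and $\Fix(C)$ meet pairwise. By
Lemma 4.1(1), the group $\langle z_1,z_3,C\rangle=\pi_1(Y)$ is elliptic.

\medskip
2. \ $Y$ has positive genus. Let $a$ and $b$ be curves which cross once, and
let $W$ be a regular neighbourhood of $a\cup b$. Take a base point on
$\partial W$, and standard generators $x,y$ of $\pi_1(W)$ with $x$ disjoint
from $a$ and $y$ disjoint from $b$. Let $C$ be the image of the fundamental
group of the closure of $Y-W$.

Suppose that the two pages are elliptic. Then so are $\langle x,C\rangle$,
$\langle y,C\rangle$ and the commutator $x\cdot yx^{-1}y^{-1}$, which
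represents $\partial W$. Assume that $\Fix(x)$ and $\Fix(y)$ are disjoint.
Then $y$ moves the first edge of the shortest path from $\Fix(y)$ to
$\Fix(x)$. So $\Fix(x)$ is disjoint from $y\Fix(x)=\Fix(yx^{-1}y^{-1})$, which
contradicts Lemma 4.1(2). Thus $\Fix(x)$, $\Fix(y)$ and $\Fix(C)$ meet
pairwise, and $\pi_1(Y)=\langle x,y,C\rangle$ is elliptic.\qed

\st{Lemma 5.2.} If $g\geq2|G|$, any two $G$-surfaces of signature $(g,k)$ are
equivariantly homeomorphic.

\st{Proof.} This is a standard argument. The two handlebodies are covers of a
handlebody of genus $g$, and are given by two generating $g$-tuples of $G$.
Each tuple has a generating subtuple of length $|G|$. After permutations, we
may assume that these subtuples occupy disjoint sets of positions. Nielsen
moves can change the entries outside a generating subtuple arbitrarily, so the
two tuples are Nielsen equivalent. Nielsen moves are realized by
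orientation-preserving homeomorphisms of the handlebody. An isotopy then
matches the $k$ discs.\qed

\st{Proof of Proposition 3.2.} By Lemma 5.1 we may assume that $G\neq1$. Let
$G_0$ be a subgroup of index two. By induction the proposition holds for $G_0$
and every number of boundary components.

Fix $g_1\in\{2|G|,\ldots,2|G|+7\}$. Take a handlebody of genus $g_1$. Send its
first standard generator to an element of $G-G_0$, and the others to a
generating set of $G_0$. The corresponding cover gives a $G$-surface of
signature $(g_1,k)$. Let $a$ be the preimage of the meridian of the first
handle. It is meridional and has two pages, each with stabilizer $G_0$. Each
curve of $a$ has one of them on each side. By Lemma 2.1, $a$ is part of a
$G$-grid $(a,b)$, and the pages of $b$ also have stabilizer $G_0$.

There are finitely many sextuples, and tubing creates no additional cells. So
Lemma 2.4 makes the grid saturated after finitely many tubings. By Lemma 2.3
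it stays saturated under further tubings, each of which raises the genus of
the quotient by eight. Using the eight values of $g_1$, we obtain for every
sufficiently large $g$ a $G$-surface $Y$ of signature $(g,k)$ with a saturated
$G$-grid.

On $Y/G$ each of $a/G$ and $b/G$ is still a single non-separating curve. Hence
$P_1$ and $P_3$ are $G_0$-surfaces of signature $(g-1,k+2)$. For large $g$
they have $G_0$-tests, by induction. Replace every multicurve of these two
tests by its $G$-orbit. An element of $G-G_0$ carries the test on $P_1$ to a
test on $P_2$, and the test on $P_3$ to a test on $P_4$. So we obtain
sequences ${\bf c}'$ and ${\bf c}''$ of $G$-multicurves as in Lemma 3.3.

The pair $(a,b)$ is rigid by Proposition 3.1. Therefore
$(a,{\bf c}',b,{\bf c}'')$ is a $G$-test on $Y$. By Lemma 5.2, every
$G$-surface of signature $(g,k)$ has a $G$-test.\qed

\bigskip
{\bf References.}
\medskip

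[A] \ I. Agol, Small 3-manifolds of large genus, Geom. Dedicata, 102(2003),
53--64.

[CL] \ D. Cooper and D. D. Long, Free actions of finite groups on rational
homology 3-spheres, Topology Appl., 101(2000), 143--148.

[CWL] \ T. Cheetham-West and K. L\^e, Detecting embedded surfaces using finite
quotients, arXiv:2603.22543.

[Ha] \ A. Hatcher, On the boundary curves of incompressible surfaces, Pacific
J. Math., 99(1982), 373--377.

[Li] \ T. Li, Small 3-manifolds with large Heegaard distance, Math. Proc.
Cambridge Philos. Soc., 155(2013), 431--441.

[Lk] \ W. B. R. Lickorish, A representation of orientable combinatorial
3-manifolds, Ann. of Math., 76(1962), 531--540.

[MR] \ D. B. McReynolds and A. W. Reid, The genus spectrum of a hyperbolic
3-manifold, Math. Res. Lett., 21(2014), 169--185.

[MT] \ J. Morgan and G. Tian, The Geometrization Conjecture, Clay Math.
Monographs 5, Amer. Math. Soc., 2014.

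[Se] \ J.-P. Serre, Trees, Springer, 1980.

[Sh] \ P. B. Shalen, Representations of 3-manifold groups, Handbook of
Geometric Topology, North-Holland, 2002, 955--1044.

[Su] \ T. Sunada, Riemannian coverings and isospectral manifolds, Ann. of
Math., 121(1985), 169--186.

[V] \ M.-F. Vign\'eras, Vari\'et\'es riemanniennes isospectrales et non
isom\'etriques, Ann. of Math., 112(1980), 21--32.

\end{document}
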